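\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newcommand{\pf}{\par\smallskip\noindent{\it Proof: }}
\newcommand{\pff}{\hfill$\Box$\par\smallskip}

\title{An elementary approach to Rosenthal bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that each normalized block basis of a normalized basis has a
subsequence equivalent to that basis. Ferenczi, Pelczar and Rosendal proved
that the basis is then equivalent to the unit vector basis of $c_0$ or
$\ell_p$ if the equivalences are uniform, and also under each of three other
hypotheses. We give a short proof of all four cases. It uses neither
Krivine's theorem, the Galvin--Prikry theorem, James's reflexivity criterion
nor spreading models.
\end{abstract}

This note concerns a question of H.~P.~Rosenthal (see \cite{FPR} and
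\cite[Problem 3]{DLT}). Call a normalized basis $\{e_i\}$ a {\em Rosenthal
basis} if from each of its normalized block bases one can extract a
subsequence equivalent to $\{e_i\}$.

\paragraph{Problem} {\em Are the unit vector bases of $c_0$ and $\ell_p$,
$1\le p<\infty$, the only Rosenthal bases up to equivalence?}

\bigskip

When no extraction is needed, the answer is positive by Zippin's theorem
\cite{Z}. The main result of Ferenczi, Pelczar and Rosendal \cite{FPR} is
that it is positive when the constants of equivalence are uniformly bounded,
even if only identically distributed blocks are tested. They also obtain a
positive answer when $1$ belongs to the Krivine set, when the dual space has a
Rosenthal basis, and when the extraction is continuous. Their proof makes the
basis subsymmetric by the Galvin--Prikry theorem and a renorming, and then
applies Krivine's theorem. The three non-uniform cases require in addition
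James's theorem on unconditional bases and a theorem of Androulakis, Odell,
Schlumprecht and Tomczak-Jaegermann \cite{AOST} on upper bounds for
spreading models.

Uniformity means that the norm is multiplicative, up to a constant, under
tensor products of sequences. Norms of this kind have been identified by means
of tensor powers, a method going back to Altshuler \cite{A}. The closest
result is that of Casazza, Dilworth, Kutzarova and Motakis
\cite[Theorem 6.1]{CDKM}, which contains the statement of our Lemma
\ref{core}; see \cite{BBDKO} for recent extensions, and \cite{FPP,AN} for
exactly multiplicative symmetric norms. The method has two stages. One first
proves that $\|e_1+\dots+e_n\|$ is comparable to a power of $n$. One then
studies how the coordinates of a high tensor power are distributed, through
the multinomial expansion or, in \cite{AN}, Cram\'er's theorem.

We keep the tensor powers but need neither stage. The exponent $p$ is defined
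as an infimum, and two convergent series compare the norm with that of
$\ell_q$ for $q>p$ and for $q<p$, in the spirit of James's estimates for
super-reflexive spaces \cite{J}. Tensor powers serve only to make the
constants independent of $q$. This gives the uniform case (Proposition
\ref{unif}). A single explicit block basis then shows that half of the
multiplicativity holds for every Rosenthal basis (Lemma \ref{upper}). From
there the other three cases (Corollary \ref{one}, Propositions \ref{dual} and
\ref{cont}) are deduced along the lines of \cite{FPR}. Apart from elementary
facts about bases, we use only Ramsey's theorem and, for the dual case, the
Bessaga--Pe{\l}czy\'nski selection principle. We do not treat the separate
results of \cite{FPR} about spreading models.

\bigskip

Here is our notation. Throughout, $\{e_i\}_{i\ge1}$ is a normalized basic
sequence. A finite sequence of scalars $a=(a_1,\dots,a_k)$ is identified with
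$\sum a_ie_i$, and $\|a\|_q$ is its usual $\ell_q$ norm (a quasi-norm if
$0<q<1$). For some constant $B$ we have
$B^{-1}\|a\|_\infty\le\|a\|\le\|a\|_1$. If $x$ is another finite sequence,
$a\otimes x$ denotes the concatenation $(a_1x,\dots,a_kx)$. Note that
$\|a\otimes x\|_q=\|a\|_q\|x\|_q$. The signs $\lesssim$ and $\approx$ denote
one-sided and two-sided estimates whose constants do not depend on the finite
sequences involved.

A block basis $\{x_i\}$ is {\em identically distributed} if
$x_i=r_1e_{m_i+1}+\dots+r_ke_{m_i+k}$ for fixed scalars $r_1,\dots,r_k$ and
integers $m_i$ with $m_i+k\le m_{i+1}$. Its {\em normalization} is
$\{x_i/\|x_i\|\}$. A {\em copy} of $a$ is a finite sequence with the same
non-zero entries in the same order. We call $\{e_i\}$ {\em subsymmetric} if
there is $C\ge 1$ such that
\begin{equation}\label{sub}
\|b\|\le C\|a\|\quad\text{whenever $b$ is a copy of $(t_ia_i)_i$ with all
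$|t_i|\le1$.}
\end{equation}
In that case every seminormalized block basis is equivalent to its
normalization. Moreover, if $x_1<x_2<\dots$ are successive copies of $x\ne0$,
then
\begin{equation}\label{copies}
\Big\|\sum_i a_i\frac{x_i}{\|x_i\|}\Big\|\approx\frac{\|a\otimes x\|}{\|x\|},
\end{equation}
with constant $C^2$, because $C^{-1}\le\|x_i\|/\|x\|\le C$.

\bigskip

We begin with subsymmetry, which was observed in \cite{FPR}. Ramsey's
classical theorem is enough for it: if the $k$-element subsets of an infinite
set are coloured with finitely many colours, then all $k$-element subsets of
some infinite subset have the same colour. The averaging at the end of the
proof is due to Brunel and Sucheston \cite{BS}.

\begin{lem}\label{subsym}
Suppose that the normalization of every identically distributed block basis
has a subsequence equivalent to $\{e_i\}$. Then $\{e_i\}$ is subsymmetric. In
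particular, Rosenthal bases are subsymmetric.
\end{lem}

\pf We first show that $\|a\|\approx\|b\|$ when $a$ and $b$ are copies of each
other. Otherwise there are such pairs with $\|b\|=1$ and $\|a\|$ arbitrarily
large. Replacing the first $k$ non-zero entries of both by zeros changes their
norms by at most $kB$. So for each $k$ there are copies $a^k,b^k$ of each
other, vanishing in the first $k$ coordinates, with $\|a^k\|>k\|b^k\|$.

A copy of $b^k$ is determined by its support, and its norm lies between
$B^{-1}\|b^k\|_\infty$ and $\|b^k\|_1$. Ramsey's theorem therefore gives
infinite sets $M_1\supset M_2\supset\dots$ such that the norms of any two
copies of $b^k$ supported in $M_k$ have ratio at most $2$. Pick
$m_1<m_2<\dots$ with $m_k\in M_k$. If $(n_i)$ is any subsequence of $(m_i)$,
then $n_i\in M_k$ for $i\ge k$, so
$$\Big\|\sum_i a^k_ie_{n_i}\Big\|\le2\Big\|\sum_i b^k_ie_{n_i}\Big\|
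\quad\text{for all }k.$$
Thus no subsequence of $\{e_{m_i}\}$ is equivalent to $\{e_i\}$, contrary to
the hypothesis.

It remains to prove unconditionality. Let $d=(1,-1)$. Choose a subsequence
$\{d_i\}$ of $\{e_{2i-1}-e_{2i}\}$ whose norms $c_i$ converge, necessarily to
a positive limit, and such that $\{d_i/c_i\}$ is equivalent to $\{e_i\}$. By
the first part, uniformly in $a$ and $N$,
$$\|a\|\approx\Big\|\sum_i a_ie_{N+i}\Big\|
\approx\Big\|\sum_i \frac{a_i}{c_{N+i}}\,d_{N+i}\Big\|
\approx\big\|(a_i/c_{N+i})_i\otimes d\big\|.$$
Letting $N\to\infty$ gives $\|a\|\approx\|a\otimes d\|$. Now let $b$ agree
with $a$ on a set $F$ and vanish elsewhere. For $0\le j<n$, the vector
$$\sum_{i\in F}a_i(e_{2ni}-e_{2ni+1})
+\sum_{i\notin F}a_i(e_{2ni+j}-e_{2ni+j+1})$$
is a copy of $a\otimes d$. When we average over $j$ the second sum telescopes,
so the average is within $2\|a\|_1/n$ of a copy of $b\otimes d$. Letting
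$n\to\infty$, we get $\|b\otimes d\|\lesssim\|a\otimes d\|$, and hence
$\|b\|\lesssim\|a\|$. So $\{e_i\}$ is unconditional, and together with the
first part this gives (\ref{sub}). \pff

The rest of the note revolves around the upper and lower estimates
\begin{align}
\|a\otimes x\|&\lesssim\|a\|\,\|x\|,\tag{U}\\
\|a\|\,\|x\|&\lesssim\|a\otimes x\|.\tag{L}
\end{align}

\begin{lem}\label{core}
If $\{e_i\}$ is subsymmetric and satisfies {\rm(U)} and {\rm(L)}, then it is
equivalent to the unit vector basis of $c_0$ or of some $\ell_p$,
$1\le p<\infty$.
\end{lem}

\pf Let $K\ge1$ be a constant valid in (\ref{sub}), (U) and (L), and put
$\lambda(n)=K\|e_1+\dots+e_n\|$. Then $1\le\lambda(n)\le Kn$, and
$\lambda(mn)\le\lambda(m)\lambda(n)$ by (U). Define $p\in[1,\infty]$ by
$$\frac1p=\inf_{n\ge2}\frac{\log\lambda(n)}{\log n}.$$
Given $x$, rank its coordinates by decreasing modulus, and let
$s_1\ge s_2\ge\dots$ be these moduli.

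Applying (\ref{sub}) to the $n$ largest coordinates gives
$s_n\lambda(n)\le K^2\|x\|$. Hence $s_n\le K^2n^{-1/p}\|x\|$, and there are
constants $A_q$, independent of $x$, with
\begin{equation}\label{low}
\|x\|_q\le A_q\|x\|\qquad(q>p\text{ or }q=\infty).
\end{equation}

If $0<q<p$, choose $k\ge2$ with $\lambda(k)<k^{1/q}$. The coordinates with
rank in $[k^j,k^{j+1})$ are fewer than $k^{j+1}$ and have modulus at most
$s_{k^j}\le k^{-j/q}\|x\|_q$. By the triangle inequality and (\ref{sub}),
\begin{equation}\label{up}
\|x\|\le\sum_{j\ge0}k^{-j/q}\lambda(k)^{j+1}\,\|x\|_q=A_q\|x\|_q
\qquad(0<q<p),
\end{equation}
where $A_q$ is the sum of a convergent geometric series.

Apply (\ref{low}) and (\ref{up}) to the $m$-th tensor power of $x$, which
satisfies
$$\|x^{\otimes m}\|_q=\|x\|_q^m\quad\text{and}\quad
K^{-m}\|x\|^m\le\|x^{\otimes m}\|\le K^m\|x\|^m.$$
Taking $m$-th roots and letting $m\to\infty$, we see that $A_q$ may be
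replaced by $K$ in both inequalities. Finally let $q\to p$, taking $q=\infty$
in (\ref{low}) if $p=\infty$. This gives
$K^{-1}\|x\|_p\le\|x\|\le K\|x\|_p$. \pff

The uniform case \cite[Proposition 1]{FPR} follows at once.

\begin{prop}\label{unif}
Let $\{e_i\}$ be a normalized basic sequence. Suppose that, for some $K$, the
normalization of every identically distributed block basis has a subsequence
$K$-equivalent to $\{e_i\}$. Then $\{e_i\}$ is equivalent to the unit vector
basis of $c_0$ or of some $\ell_p$, $1\le p<\infty$.
\end{prop}

\pf By Lemma \ref{subsym}, $\{e_i\}$ is subsymmetric. Apply the hypothesis to
a sequence of successive translates of $x\ne0$. By (\ref{copies}) we get
$\|a\|\approx\|a\otimes x\|/\|x\|$, with constant $KC^2$. So Lemma \ref{core}
applies. \pff

\paragraph{Remark} In \cite{FPR} the hypothesis is phrased for identically
distributed normalized block bases. When all copies of a vector have the same
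norm, as they do after the renorming made there, this is exactly our
hypothesis. In general it has to be read as above, with the blocks normalized
afterwards. To see this, let $N(a)=\sum s_n/n$, where $s_n$ are the decreasing
moduli of $a$, and put
$$\|a\|=N\big(((1-2^{-i})a_i)_i\big)+\sum_i2^{-i}|a_i|.$$
Then $N(a)\le\|a\|\le2N(a)$. So the unit vectors, which have norm one, are
$2$-equivalent to all their subsequences and are not equivalent to the basis
of $c_0$ or $\ell_p$. If $a$ has at least two non-zero entries, shifting it one
place to the right lowers its norm by at least $\|\delta\|_1-N(\delta)>0$,
where $\delta_i=2^{-i-1}a_i$. Hence the only identically distributed block
bases with all norms exactly one are unimodular multiples of subsequences of
the basis.

\bigskip

We now drop uniformity. The next lemma is derived in \cite{FPR} from James's
theorem and \cite{AOST}. We borrow from \cite{AOST} the idea of adding up
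witnesses with summable weights, which here can be done directly on the basis.

\begin{lem}\label{upper}
Every Rosenthal basis satisfies {\rm(U)}.
\end{lem}

\pf Otherwise there are $a^n,x^n$ of norm one with $\|a^n\otimes x^n\|>4^n$.
Take $y_1<y_2<\dots$, where $y_i$ is a copy of the concatenation
$$(2^{-1}x^1,\,2^{-2}x^2,\dots,\,2^{-i}x^i).$$
By (\ref{sub}), $1/(2C)\le\|y_i\|\le C$, so some subsequence $\{z_i\}$ of
$\{y_i\}$ is equivalent to $\{e_i\}$. Each $z_i$ with $i\ge n$ contains a copy
of $2^{-n}x^n$. Discarding its other coordinates, we get
$$2^n<2^{-n}\|a^n\otimes x^n\|\le C\Big\|\sum_i a^n_iz_{n+i}\Big\|
\lesssim\Big\|\sum_i a^n_ie_{n+i}\Big\|\le C$$
uniformly in $n$, which is absurd. \pff

The hypothesis of the following corollary holds, with any $D>1$, when $1$
belongs to the Krivine set as defined in \cite{FPR}.

\begin{cor}\label{one}
Let $\{e_i\}$ be a Rosenthal basis. Suppose that, for some $D$ and every $k$,
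there are identically distributed blocks $x_1<\dots<x_k$ which are
$D$-equivalent to the unit vector basis of $\ell_1^k$. Then $\{e_i\}$ is
equivalent to the unit vector basis of $\ell_1$.
\end{cor}

\pf Given $a$ of length $k$, take such blocks. Since $\|x_1\|\le D$, Lemma
\ref{upper} gives
$\|a\|_1\le D\|\sum a_ix_i\|\le CD\|a\otimes x_1\|\lesssim\|a\|\le\|a\|_1$.
\pff

In the two remaining cases it suffices, by Lemmas \ref{subsym}, \ref{core} and
\ref{upper}, to prove (L). For the first we use the selection principle of
\cite{BP}: if $\inf\|g_i\|>0$ and each coordinate of $g_i$ with respect to a
basis $\{f_j\}$ tends to zero, then a subsequence of $\{g_i\}$ is equivalent
to a block basis of $\{f_j\}$.

\begin{prop}\label{dual}
Let $\{e_i\}$ be a Rosenthal basis of $X$, and suppose that $X^*$ also has a
Rosenthal basis. Then $\{e_i\}$ is equivalent to the unit vector basis of
$c_0$ or of some $\ell_p$, $1<p<\infty$.
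\end{prop}

\pf Let $\{f_j\}$ be a Rosenthal basis of $X^*$, and write
$\|b\|_*=\|\sum b_ie_i^*\|$, where the $e_i^*$ are the biorthogonal
functionals of $\{e_i\}$. Condition (\ref{sub}) says that the finite rank
operators $x\mapsto\sum_it_ie^*_{m_i}(x)e_{n_i}$, with $(m_i)$, $(n_i)$
strictly increasing and $|t_i|\le1$, have norm at most $C$. Taking adjoints
shows that $\|\cdot\|_*$ also satisfies (\ref{sub}).

Choose a subsequence $\{e^*_{n_i}\}$ along which every coordinate with respect
to $\{f_j\}$ converges, and put $g_i=e^*_{n_{2i-1}}-e^*_{n_{2i}}$. By
(\ref{sub}), every subsequence of $\{g_i\}$ is equivalent to $\{e_i^*\}$. By
the selection principle, one of them is equivalent to a seminormalized block
basis of $\{f_j\}$, so a further one is equivalent to $\{f_j\}$. Thus
$\{e_i^*\}$ is equivalent to $\{f_j\}$, and $\|\cdot\|_*$ satisfies (U) by
Lemma \ref{upper}.

Given $a$ and $x$, truncate norming functionals to obtain $b$ and $y$, of the
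same lengths as $a$ and $x$ respectively, with $\|b\|_*,\|y\|_*\le C$,
$\langle b,a\rangle=\|a\|$ and $\langle y,x\rangle=\|x\|$. Then
$$\|a\|\,\|x\|=\langle b\otimes y,a\otimes x\rangle
\le\|b\otimes y\|_*\,\|a\otimes x\|\lesssim\|a\otimes x\|,$$
which is (L). The value $p=1$ is excluded because $X^*$ is separable. \pff

For the last case, let $bb$ be the set of normalized block bases of $\{e_i\}$.
If $s$ is a finite normalized block sequence and $A\in bb$ is supported after
$s$, let $[s,A]$ consist of all concatenations $s^\frown y$, where $y$ is a
normalized block basis of $A$. As in \cite{FPR}, $bb_E$ denotes $bb$ with the
topology generated by these sets, and $bb_D$ denotes $bb$ with the product of
the discrete topologies. A point $z\in bb_E$ has the decreasing neighbourhood
base
$$[z]_k=\big[(z_1,\dots,z_k),\{z_i\}_{i>k}\big],\qquad k\ge1.$$
We say that $\{y_i\}$ {\em $n$-dominates} $\{e_i\}$ if
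$\|a\|\le n\|\sum a_iy_i\|$ for all $a$, and that it {\em dominates} $\{e_i\}$
if this holds for some $n$. The proof below recasts the diagonal construction
of \cite{FPR} as a category argument.

\begin{prop}\label{cont}
Let $\{e_i\}$ be a Rosenthal basis. Suppose that there is a continuous map
$\phi:bb_E\to bb_D$ such that each $\phi(z)$ is a subsequence of $z$
dominating $\{e_i\}$. Then $\{e_i\}$ is equivalent to the unit vector basis of
$c_0$ or of some $\ell_p$, $1\le p<\infty$.
\end{prop}

\pf The sets $F_n=\{z:\phi(z)\ n\text{-dominates }\{e_i\}\}$ cover $bb$. They
are closed in $bb_E$, since a failure of $n$-domination involves only finitely
many terms. One of them has non-empty interior. Otherwise we could choose
inductively $z^n\in bb$ and $k_1<k_2<\dots$ such that the sets
$V_n=[z^n]_{k_n}$ decrease and $V_n\cap F_n=\emptyset$. The sequence which
agrees with $z^n$ in its first $k_n$ terms, for every $n$, would then belong
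to every $V_n$, and so to no $F_n$.

Fix $n$ and $[s,A]\subset F_n$, and let $l$ be the length of $s$. Passing to a
subsequence, we may assume that $A=\{u_i\}$ is equivalent to $\{e_i\}$. Given
$x=(x_1,\dots,x_k)\ne0$, put $w_i=\sum_{j=1}^kx_ju_{ik+j}$. Then
$z=s^\frown\{w_i/\|w_i\|\}$ belongs to $F_n$, and the terms of $\phi(z)$ after
the first $l$ form a subsequence $\{w_{m_i}/\|w_{m_i}\|\}$. Hence
$$\|a\|\le C\Big\|\sum_i a_ie_{l+i}\Big\|
\le Cn\Big\|\sum_i a_i\frac{w_{m_i}}{\|w_{m_i}\|}\Big\|
\lesssim\frac{\|a\otimes x\|}{\|x\|}.$$
The last step uses (\ref{copies}) for the basic sequence $\{u_i\}$, together
with its equivalence to $\{e_i\}$. Since $n$ and $\{u_i\}$ do not depend on
$x$, this proves (L). \pff

\paragraph{Remark} In Lemma \ref{core}, (L) was used only to improve the
constant in (\ref{up}). So for every Rosenthal basis there is
$p\in[1,\infty]$ such that $\|x\|_p\lesssim\|x\|\le A_q\|x\|_q$ for all
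$0<q<p$. Rosenthal's problem, which we do not settle, amounts to asking whether
the best constants $A_q$ stay bounded as $q\to p$.

\begin{thebibliography}{99}

\bibitem{A} Z. Altshuler, {\em Characterization of $c_0$ and $\ell_p$ among
Banach spaces with symmetric bases}, Israel J. Math. 24 (1976), 39--44.

\bibitem{AOST} G. Androulakis, E. Odell, Th. Schlumprecht and
N. Tomczak-Jaegermann, {\em On the structure of the spreading models of a
Banach space}, Canad. J. Math. 57 (2005), 673--707.

\bibitem{AN} G. Aubrun and I. Nechita, {\em The multiplicative property
characterizes $\ell_p$ and $L_p$ norms}, Confluentes Math. 3 (2011);
arXiv:1102.2618.

\bibitem{BBDKO} M. Berasategui, P. M. Bern\'a, S. J. Dilworth, D. Kutzarova
and T. Oikhberg, {\em Characterizations of the unit vector basis of $c_0$ or
$\ell_p$ among minimal systems}, arXiv:2610.35726.

\bibitem{BP} C. Bessaga and A. Pe{\l}czy\'nski, {\em On bases and
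unconditional convergence of series in Banach spaces}, Studia Math. 17 (1958),
151--164.

\bibitem{BS} A. Brunel and L. Sucheston, {\em On $B$-convex Banach spaces},
Math. Systems Theory 7 (1974), 294--299.

\bibitem{CDKM} P. G. Casazza, S. J. Dilworth, D. Kutzarova and P. Motakis,
{\em New characterizations of the unit vector basis of $c_0$ or $\ell_p$},
Canad. Math. Bull. 66 (2023).

\bibitem{DLT} P. Dodos, J. Lopez-Abad and S. Todorcevic, {\em Banach spaces
and Ramsey theory: some open problems}, arXiv:1006.2668.

\bibitem{FPR} V. Ferenczi, A. M. Pelczar and C. Rosendal, {\em On a question
of Haskell P. Rosenthal concerning a characterization of $c_0$ and $\ell_p$},
Bull. London Math. Soc. 36 (2004), 396--406. We refer to the version
arXiv:math/0212166.

\bibitem{FPP} C. Fern\'andez-Gonz\'alez, C. Palazuelos and
D. P\'erez-Garc\'{\i}a, {\em The natural rearrangement invariant structure on
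tensor products}, J. Math. Anal. Appl. 343 (2008), 40--47.

\bibitem{J} R. C. James, {\em Super-reflexive spaces with bases}, Pacific J.
Math. 41 (1972), 409--419.

\bibitem{Z} M. Zippin, {\em On perfectly homogeneous bases in Banach spaces},
Israel J. Math. 4 (1966), 265--272.

\end{thebibliography}

\end{document}
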